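\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Lp}{(-\Delta)^s_p}

\newtheorem{mthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]

\begin{document}

\title{A square-root estimate for the fractional $p$-Laplacian and a short proof of radial symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorems of Chen and Li on the radial symmetry of positive solutions of
$$\Lp u=g(u)$$
in a ball and in the whole space, for all $0<s<1$ and $1<p<\infty$. At a negative minimum of the anti-symmetric function $w_\lambda$, the values of $\Lp u$ at the point and at its reflection differ by at least $c\sqrt{|w_\lambda|}$. Hence a negative minimum cannot be shallow, and the moving plane cannot stop before it reaches a plane of symmetry. The proof needs no narrow region principle and no analysis of limits of minimum points. It also allows $g$ to be merely H\"older continuous with an exponent larger than $1/2$.
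\end{abstract}

\section{Introduction}

We study positive solutions of
\begin{equation}
\Lp u(x)=g(u(x)),
\label{eq}
\end{equation}
where $n\ge1$, $0<s<1$, $1<p<\infty$, and
$$
\Lp u(x)=C_{n,sp}\lim_{r\to0}\int_{\R^n\setminus B_r(x)}\frac{G(u(x)-u(y))}{|x-y|^{n+sp}}\,dy,
\qquad G(t)=|t|^{p-2}t .
$$
We say that $\Lp u$ is defined at $x$ if these integrals converge absolutely and have a finite limit. Equations are understood pointwise in this sense. Our hypotheses on $g$ are invariant under multiplication by a positive constant, so we take $C_{n,sp}=1$.

For the Laplacian, radial symmetry was obtained by the method of moving planes in \cite{GNN} for a ball, and in \cite{LN} for $\R^n$ under the condition $g'\le0$ near $0$. A direct version of the method for the fractional Laplacian was given in \cite{CLL}. When $p\ne2$, the derivative $G'$ vanishes or blows up at $0$, and that argument does not carry over.

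Chen and Li \cite{CL} treated this case. They use a maximum principle for anti-symmetric functions, its strong form, a boundary estimate along sequences of minimum points that approach the plane, and, in the ball, a lemma on the intermediate point in the mean value theorem for $G$. Wu and Niu \cite{WN} later obtained a narrow region principle for $\Lp$, and Ma and Zhang \cite{MZ} extended it to systems with $p>2$. Weak solutions have recently been studied by Biswas, Roy and Sen \cite{BRS} for $p>2$, and by Ye and Zhang \cite{YZ} and Xu and Yang \cite{XY} for $p<2$. These three papers develop comparison principles for less regular solutions, and their results are not contained in ours. It is pointed out in \cite{BRS} that the boundary estimate of \cite{CL} may not suffice to finish the proof in the ball.

The purpose of this paper is to derive both symmetry theorems of \cite{CL} from one inequality. To state it, we use the customary notation
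$$T_\lambda=\{x\mid x_1=\lambda\},\qquad \Sigma_\lambda=\{x\mid x_1<\lambda\},\qquad x^\lambda=(2\lambda-x_1,x_2,\dots,x_n),$$
and we write $B_\rho=B_\rho(0)$ and
$$w_\lambda(x)=u(x^\lambda)-u(x),\qquad J_\lambda(x)=\Lp u(x)-\Lp u(x^\lambda).$$
A minimum of $w_\lambda$ always means a global minimum over $\Sigma_\lambda$. Note that
\begin{equation}
|x^\lambda|<|x|\quad\mbox{ if }\lambda<0\mbox{ and }x\in\Sigma_\lambda .
\label{in}
\end{equation}

\begin{mthm}[A Square-Root Estimate]\label{root}
Let $u\in C(\R^n)$ be of class $C^{1,1}$ near $\overline{B}_\rho$, with $\Lp u$ defined on $\overline{B}_\rho$. Let $\lambda_o<0$, and suppose that $w_{\lambda_o}$ is positive at some point of $\Sigma_{\lambda_o}$.

Then there are $c,\epsilon>0$ with the following property. If $|\lambda-\lambda_o|\le\epsilon$ and $w_\lambda$ has a negative minimum at $x\in\overline{B}_\rho$, then
\begin{equation}
J_\lambda(x)\ge c\sqrt{|w_\lambda(x)|}.
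\label{sqrt}
\end{equation}
\end{mthm}

For a solution of (\ref{eq}) we have $J_\lambda(x)=g(u(x))-g(u(x^\lambda))$. If $g$ is Lipschitz, this is at most $C|w_\lambda(x)|$, and (\ref{sqrt}) gives $|w_\lambda(x)|\ge(c/C)^2$. So the minimum of $w_\lambda$ would have to jump in order to leave the value $0$. It cannot, because it is continuous in $\lambda$. The same reasoning works whenever
\begin{equation}
g\in C^{0,\alpha}_{loc}((0,\infty))\quad\mbox{ for some }\alpha\in(1/2,1].
\label{g}
\end{equation}

Our first application is to the Dirichlet problem
\begin{equation}
\left\{\begin{array}{ll}
\Lp u(x)=g(u(x)), & x\in B_1,\\
u(x)=0, & x\notin B_1 .
\end{array}\right.
\label{ball}
\end{equation}

\begin{mthm}\label{thmball}
Let $u\in C(\R^n)\cap C^{1,1}_{loc}(B_1)$ solve (\ref{ball}) and be positive in $B_1$. Suppose that (\ref{g}) holds and that $g(t)-\Lambda t^{p-1}$ is nonincreasing on $(0,t_o]$ for some $\Lambda,t_o>0$. Then $u$ is radially symmetric about the origin and strictly decreasing in $|x|$ in $B_1$.

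In particular, this holds for $g(t)=t^q$ with $q\ge p-1$.
\end{mthm}

The second application is to the whole space.

\begin{mthm}\label{thmspace}
Let $u\in C^{1,1}_{loc}(\R^n)$ be a positive solution of (\ref{eq}) in $\R^n$ with $u(x)\to0$ as $|x|\to\infty$. Suppose that (\ref{g}) holds and that $g$ is nonincreasing on $(0,t_o]$ for some $t_o>0$. Then $u$ is radially symmetric and strictly decreasing about some point of $\R^n$.
\end{mthm}

\begin{rem}
Theorems \ref{thmball} and \ref{thmspace} contain Theorems 4 and 5 of \cite{CL}. We have written out two conventions that are used there without being stated. First, the boundary value in (\ref{ball}) is attained continuously. This is what produces minimum points in \cite{CL}, and the theorem is false without a condition at $\partial B_1$ (Remark \ref{counter}). Second, the last step of \cite{CL} uses that $g'$ is locally bounded on $(0,\infty)$. Condition (\ref{g}) is weaker than this.
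\end{rem}

The ingredients that we borrow are the following; all are proved below. The identity in Lemma \ref{fold} is the decomposition of Chen and Li \cite{CL}. Theirs too are the idea of extracting the distance $\delta$ to the plane from the kernel, and the idea of integrating over the exterior of the ball. In the narrow region principle of \cite[Theorem 2.1]{MZ}, which follows \cite{WN}, a bound of order $\delta$ is set against the Taylor estimate $w_\lambda=o(\delta)$.

The simplification comes from two changes. We eliminate $\delta$ and estimate the \emph{depth} of the minimum. This makes it unnecessary to show that $w_{\lambda_o}$ is positive throughout $\Sigma_{\lambda_o}$, to separate a narrow region from the rest, or to locate a limit of minimum points. We also never linearize $G$. One monotonicity inequality then keeps the minimum points away from $\partial B_1$ for all planes at once. It replaces the starting step and the mean value lemma of \cite{CL}, and it excludes minimum points that approach $\partial B_1$, where $u$ need not be $C^1$.

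In Section 2 we prove Theorem \ref{root} and move the plane, once for both domains. The two hypotheses needed for this are checked for the ball in Section 3 and for $\R^n$ in Section 4. For a survey of related methods, see \cite{CGL}.

\section{The Square-Root Estimate and the Moving Plane}

Let $K(z)=|z|^{-n-sp}$. For $x,y\in\Sigma_\lambda$ we have
\begin{equation}
|x-y^\lambda|^2-|x-y|^2=4(\lambda-x_1)(\lambda-y_1)>0,
\label{dist}
\end{equation}
and therefore $K(x-y)>K(x-y^\lambda)$.

\begin{lem}\label{fold}
Let $u\in C(\R^n)$, and let $w_\lambda$ have a nonpositive minimum at $x\in\Sigma_\lambda$. Assume that $\Lp u$ is defined at $x$ and at $x^\lambda$. Put $a=u(x)$, $b=u(x^\lambda)$, and
\begin{align*}
A(y)&=G(a-u(y))-G(b-u(y^\lambda)),\\
S(y)&=\big[G(a-u(y))-G(b-u(y))\big]+\big[G(a-u(y^\lambda))-G(b-u(y^\lambda))\big].
\end{align*}
Then $A\ge0$ and $S\ge0$ in $\Sigma_\lambda$, and
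\begin{equation}
J_\lambda(x)=\int_{\Sigma_\lambda}\Big\{\big[K(x-y)-K(x-y^\lambda)\big]A(y)+K(x-y^\lambda)S(y)\Big\}\,dy .
\label{id}
\end{equation}
In particular, $J_\lambda(x)>0$ unless $w_\lambda\equiv0$.
\end{lem}

{\bf Proof.} The function $G$ is strictly increasing. The two arguments of $G$ in $A(y)$ differ by $w_\lambda(y)-w_\lambda(x)\ge0$, so $A\ge0$. Since $a\ge b$, both brackets in $S$ are nonnegative.

Substituting $y\mapsto y^\lambda$ in the integral that defines $\Lp u(x^\lambda)$, we get
$$J_\lambda(x)=\lim_{r\to0}\int_{\R^n\setminus B_r(x)}K(x-y)A(y)\,dy .$$
For $r<\lambda-x_1$, we reflect the part of this integral that lies outside $\Sigma_\lambda$. The integral becomes
$$
\int_{\Sigma_\lambda\setminus B_r(x)}\big[K(x-y)A(y)+K(x-y^\lambda)A(y^\lambda)\big]dy+\int_{B_r(x)}K(x-y^\lambda)A(y^\lambda)\,dy .
$$
The last term tends to $0$, since its integrand is bounded near $x$. Because $A(y^\lambda)=S(y)-A(y)$, the first integrand is the nonnegative integrand of (\ref{id}). Monotone convergence gives (\ref{id}).

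If $J_\lambda(x)=0$, then $A=0$ in $\Sigma_\lambda$, so $w_\lambda$ is constant there. The constant is $0$, because $w_\lambda$ vanishes on $T_\lambda$. \hfill$\Box$

\medskip

{\bf Proof of Theorem \ref{root}.} By continuity, there are a closed ball $D$ and a number $\epsilon\in(0,|\lambda_o|)$ such that
$$w_\lambda(y)\ge\epsilon\quad\mbox{and}\quad\lambda-y_1\ge\epsilon\qquad\mbox{for }y\in D,\ |\lambda-\lambda_o|\le\epsilon .$$
Let $\lambda$ and $x$ be as in the statement, and put $\delta=\lambda-x_1$. The points $x,x^\lambda,y,y^\lambda$ with $y\in D$ stay in a fixed compact set, on which $|u|\le M$, say. For $y\in D$ we have $w_\lambda(y)-w_\lambda(x)\ge\epsilon$, and hence
$$A(y)\ge\min_{|t|\le2M}\big[G(t+\epsilon)-G(t)\big]>0 .$$
By (\ref{dist}) and the convexity of $t\mapsto t^{-(n+sp)/2}$,
$$K(x-y)-K(x-y^\lambda)\ge\frac{2(n+sp)\,\epsilon\,\delta}{|x-y^\lambda|^{n+sp+2}} .$$
Keeping only the contribution of $D$ in (\ref{id}), we obtain
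\begin{equation}
J_\lambda(x)\ge c_1\delta ,
\label{lin}
\end{equation}
with $c_1>0$ independent of $x$ and $\lambda$.

On the other hand, $\nabla w_\lambda(x)=0$ and $w_\lambda(x+\delta e_1)=0$. By (\ref{in}), the segment from $x$ to $x^\lambda$ lies in $\overline{B}_\rho$, where $\nabla u$ has a Lipschitz constant $L>0$. Taylor's formula gives
\begin{equation}
|w_\lambda(x)|\le L\delta^2 .
\label{quad}
\end{equation}
Inequalities (\ref{lin}) and (\ref{quad}) yield (\ref{sqrt}) with $c=c_1/\sqrt L$. \hfill$\Box$

\medskip

We can now move the plane.

\begin{lem}\label{move}
Let $\Omega$ be $B_1$ or $\R^n$, and assume (\ref{g}). Let $u\in C(\R^n)\cap C^{1,1}_{loc}(\Omega)$ tend to $0$ at infinity and be a positive solution of (\ref{eq}) in $\Omega$. Suppose that there is a ball $\overline{B}_\rho\subset\Omega$ such that, for every choice of the $x_1$-direction and every $\lambda<0$,
\begin{itemize}
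\item[(i)] $w_\lambda\not\equiv0$;
\item[(ii)] every point at which $w_\lambda$ has a negative minimum lies in $\overline{B}_\rho$.
\end{itemize}
Then, in $\Omega$, $u$ is a strictly decreasing function of $|x|$.
\end{lem}

{\bf Proof.} {\em Step 1.} We show that $w_\lambda\ge0$ in $\Sigma_\lambda$ for all $\lambda<0$. Let
$$m(\lambda)=\min_{\overline{\Sigma}_\lambda}w_\lambda=\min_{t\ge0,\ x'\in\R^{n-1}}\big[u(\lambda+t,x')-u(\lambda-t,x')\big].$$
The minimum is attained and is nonpositive, since $w_\lambda$ vanishes on $T_\lambda$ and at infinity. As $u$ is uniformly continuous, $m$ is continuous. By (ii), $m(\lambda)=0$ for $\lambda\le-\rho$.

Suppose that $m$ takes a negative value on $(-\infty,0)$, and put
$$\lambda_o=\inf\{\lambda<0\mid m(\lambda)<0\}.$$
Then $m(\lambda_o)=0$, so by (i) the function $w_{\lambda_o}$ is positive somewhere in $\Sigma_{\lambda_o}$. Take $\lambda$ close to $\lambda_o$ with $m(\lambda)<0$, and let $x$ be a minimum point of $w_\lambda$. By (ii) and (\ref{in}), both $u(x)$ and $u(x^\lambda)$ belong to the compact set $u(\overline{B}_\rho)\subset(0,\infty)$. Theorem \ref{root}, the equation and (\ref{g}) give
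$$c\,|m(\lambda)|^{1/2}\le g(u(x))-g(u(x^\lambda))\le C\,|m(\lambda)|^\alpha ,$$
with $c$ and $C$ independent of $\lambda$. This is impossible, because $\alpha>1/2$ and $m(\lambda)\to0$ as $\lambda\to\lambda_o$.

\medskip

{\em Step 2.} Let $x,z\in\Omega$ with $|z|<|x|$, and take the $x_1$-direction along $z-x$. Then $x\in\Sigma_\lambda$ and $z=x^\lambda$, where
$$\lambda=\frac{|z|^2-|x|^2}{2|z-x|}<0 .$$
By Step 1, $u(x)\le u(z)$. If equality held, $x$ would be a minimum point of $w_\lambda$ with $J_\lambda(x)=g(u(x))-g(u(z))=0$, contrary to Lemma \ref{fold} and (i). Hence $u(x)<u(z)$.

If $|z|=|x|>0$, we apply this to $x$ and $tz$ and let $t\nearrow1$ to get $u(x)\le u(z)$. Exchanging $x$ and $z$ gives equality. \hfill$\Box$

\section{Symmetry and Monotonicity in a Ball}

{\bf Proof of Theorem \ref{thmball}.} We check the hypotheses of Lemma \ref{move}. Condition (i) holds because the set $\{u>0\}=B_1$ is not symmetric about $T_\lambda$ when $\lambda<0$.

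For (ii), let $\lambda<0$ and let $w_\lambda$ have a negative minimum at $x$. Then $a=u(x)>b=u(x^\lambda)\ge0$. So $x\in B_1$, and by (\ref{in}) also $x^\lambda\in B_1$ and $b>0$. For $y\in\Sigma_\lambda\setminus B_1$ we have $u(y)=0\le u(y^\lambda)$, so both $A(y)$ and $S(y)$ are at least $G(a)-G(b)$. Thus (\ref{id}) gives
\begin{equation}
g(a)-g(b)\ge\big(a^{p-1}-b^{p-1}\big)\int_{\Sigma_\lambda\setminus B_1}K(x-y)\,dy .
\label{ext}
\end{equation}

Put $d=1-|x|$. The ball of radius $d$ centered at $(1+d)x/|x|$ is disjoint from $B_1$ and contained in $B_{3d}(x)$. Its center lies in $\Sigma_\lambda$, hence so does at least half of its volume. Therefore the integral in (\ref{ext}) is at least $c_2d^{-sp}$, with $c_2=c_2(n,s,p)>0$.

If $a\le t_o$, the left side of (\ref{ext}) is at most $\Lambda(a^{p-1}-b^{p-1})$, and so $d^{sp}\ge c_2/\Lambda$. Otherwise $x$ belongs to $\{u\ge t_o\}$, which is a compact subset of $B_1$. This proves (ii), and Lemma \ref{move} applies.

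For $g(t)=t^q$ with $q\ge p-1$, the hypotheses hold with $\alpha=1$, $t_o=1$ and $\Lambda=q/(p-1)$. \hfill$\Box$

\begin{rem}\label{counter}
Some condition at $\partial B_1$ is necessary. Take $n=p=2$, $s=1/2$ and $q=1$, with the usual normalization of $(-\Delta)^{1/2}$. The Martin kernel
$$P(x)=(1-|x|^2)_+^{1/2}\,|x-e_1|^{-2}$$
is integrable and satisfies $(-\Delta)^{1/2}P=0$ in $B_1$ (see \cite{Bo}). The Green operator $\mathcal G$ of $B_1$ has a positive symmetric kernel, and $\mathcal G1=\frac2\pi(1-|x|^2)_+^{1/2}$ (see \cite{Ge}). So its norm on $L^1(B_1)$ is $2/\pi<1$. Then $u=\sum_{k\ge0}\mathcal G^kP$ is a positive integrable solution of (\ref{ball}) with $g(t)=t$, smooth in $B_1$ by interior regularity. It is not radial, since $u-\mathcal Gu=P$ is not.
\end{rem}

\section{Symmetry and Monotonicity in $\R^n$}

{\bf Proof of Theorem \ref{thmspace}.} The set $E=\{u>\frac12\max u\}$ is open, bounded and nonempty. We place the origin at its center of mass and check the hypotheses of Lemma \ref{move}.

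If $w_\lambda\equiv0$, then $E$ is symmetric about $T_\lambda$, so $T_\lambda$ passes through the origin. This proves (i).

If $w_\lambda$ has a negative minimum at $x$, then $u(x)>u(x^\lambda)>0$, and Lemma \ref{fold} gives $g(u(x))>g(u(x^\lambda))$. Since $g$ is nonincreasing on $(0,t_o]$, the point $x$ lies in the bounded set $\{u>t_o\}$. This proves (ii), and Lemma \ref{move} applies. \hfill$\Box$

\end{document}
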